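\documentclass[12pt,oneside]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathabx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Ind}{\mathfrak{S}}
\newcommand{\mcg}{\operatorname{MCG}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\nestneq}{\sqsubsetneq}
\newcommand{\cost}[1]{\lVert #1\rVert}
\newcommand{\axiom}[1]{\par\smallskip\textbf{#1.}}

\title[Hierarchical hyperbolicity of graphs of multicurves]{A direct proof of hierarchical hyperbolicity for graphs of multicurves}
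\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vokes's theorem that every twist-free multicurve graph is hierarchically hyperbolic with respect to subsurface projections to its witnesses.
The axioms are checked on the graph itself, with no model graph and no hierarchies.
The main one, uniqueness, follows from an elementary induction in which a multicurve is approached one curve at a time.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a compact surface, connected and orientable, which contains an essential non-peripheral curve.
Much of the coarse geometry of its mapping class group is studied through graphs whose vertices are curves or multicurves.
Masur and Minsky showed that the curve graph is hyperbolic~\cite{mm1}, and that word length in the mapping class group can be estimated from projections to curve graphs of subsurfaces~\cite{mm2}.
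Behrstock, Hagen and Sisto turned this picture into the axioms for a hierarchically hyperbolic space~\cite{hhs1,hhs2}.
Vokes~\cite{vokes} proved that these axioms hold for all \emph{twist-free multicurve graphs}, a class which includes the pants graph, the separating curve graph and the cut system graph.

Her proof has two substantial parts.
She introduces a model graph and proves the uniqueness axiom for it, by filling $S\times[0,1]$ with systems of annuli built from tight geodesics and counting the resulting bricks.
She then shows that the model is quasi-isometric to the given graph.
Kopreski~\cite{kop} uses the same overall strategy to allow arcs and annular witnesses, which we do not treat here.
Hierarchically hyperbolic structures on model spaces can also be obtained by coning off \cite[Proposition~2.4]{asdim}, or from the combinatorial criterion of~\cite{bhms}; see \cite[Section~2.1]{sisto} for the pants graph.
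Each of these tools is a substantial theorem, and the model must still be compared with the given graph.

In this paper, we replace both parts of Vokes's proof by one short induction, carried out in the given graph.

\subsection{Statement of results}

A \emph{witness} for a graph of multicurves is a subsurface to which every vertex has non-empty projection.
Full definitions are in Section~\ref{section: preliminaries}.

\begin{theorem}[{Vokes \cite[Theorem~1.1]{vokes}}] \label{theorem: main}
Let $\G$ be a twist-free multicurve graph on $S$, with set of witnesses~$\X$.
The subsurface projections $\pi_X\colon\G\to 2^{\C(X)}$, for $X\in\X$, make $\G$ a hierarchically hyperbolic space.
\end{theorem}

As is customary (compare \cite{kop}), disjoint unions of witnesses are also admitted as indices.
We give them one-point spaces, so they carry no geometry.
They serve only as the complements required by the orthogonality axiom, and Example~\ref{example: container} shows that they are needed for this.

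The distance formula and the other corollaries in \cite[Section~1.1]{vokes} follow from Theorem~\ref{theorem: main} as explained there.
The quasi-isometry which was an ingredient of the original proof now becomes a consequence.

\begin{corollary} \label{corollary: qi}
Two twist-free multicurve graphs on $S$ with the same witnesses are quasi-isometric.
\end{corollary}

The heart of the theorem is that two vertices $a$, $b$ with close projections to all witnesses are close in~$\G$.
We assign to every multicurve a \emph{cost}, which is small when some vertex near $a$ meets the multicurve few times.
We then add the curves of $b$ one by one, and show that the cost stays bounded.
Since the cost is defined for all multicurves, the intermediate ones need not be vertices of any graph.
The argument uses a finiteness property of the action of the mapping class group, and the fact that intersection number bounds projection distance.
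It does not use hyperbolicity of curve graphs, the Bounded Geodesic Image Theorem or connectedness of the pants graph.

Several of the ideas are borrowed.
The closest earlier argument is the proof of uniqueness for the marking graph in \cite[Proposition~11.2]{hhs2}, from which we take the double induction on complexity and on distance in the curve graph; see also \cite[Proposition~5.11]{bbf}.
Lemma~\ref{lemma: tight} is a single step of the tightening procedure of \cite[Section~4]{mm2}.
The idea of passing through a vertex which misses a non-witness comes from \cite[Section~4]{vokes}, in a proof for which Vokes credits a suggestion of Schleimer.
The routine checks of Axioms~1--8 follow \cite[Section~3.2]{vokes} and \cite[Section~11]{hhs2}, and rest on the same standard facts.
Our contribution is the cost, and the induction on it in Section~\ref{subsection: nine}.

\section{Preliminaries} \label{section: preliminaries}

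\subsection{Curves and subsurface projection}

Curves are simple, closed, essential and non-peripheral, subsurfaces are connected and essential, and both are taken up to isotopy.
A \emph{curve in} a subsurface $X$ is required to be non-peripheral in~$X$.
A \emph{multicurve} is a possibly empty set of disjoint curves, and $i$ denotes geometric intersection number.
We write $\xi(X)$ for the largest size of a multicurve in $X$, and $\partial X$ for the multicurve in $S$ given by the boundary of $X$, omitting components of the boundary of~$S$.
If $X\subsetneq Y$ and $\xi(Y)\ge1$, then $\xi(X)<\xi(Y)$.

For $\xi(X)\ge1$, the vertices of the \emph{curve graph} $\C(X)$ are the curves in~$X$.
If $\xi(X)\ge2$, edges join disjoint curves.
If $\xi(X)=1$, edges join distinct curves with least possible intersection number, and $\C(X)$ is the Farey graph.
In that case the Dehn twist about a curve $\alpha$ has at most two orbits on the neighbours of~$\alpha$.
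We identify every graph with its vertex set, equipped with the path metric.

A multicurve $m$ \emph{misses} a subsurface $X$ if it can be isotoped off $X$, and otherwise \emph{cuts}~$X$.
For $\xi(X)\ge1$, the \emph{subsurface projection} $\pi_X(m)\subseteq\C(X)$ is defined as follows \cite[Section~2]{mm2}.
Put $m$ in minimal position with~$\partial X$.
Take the curves of $m$ in $X$, and, for each arc of $m\cap X$, the curves in $X$ which bound a thin neighbourhood of the union of that arc with the boundary of~$X$.
The result is non-empty exactly when $m$ cuts~$X$.
We write $d_X(m,m')=\diam(\pi_X(m)\cup\pi_X(m'))$.
This satisfies the triangle inequality on multicurves which cut~$X$.

We use the following standard facts.
In them, $X$ and $Y$ have positive complexity, and the non-decreasing function $\phi$ and the constant $c\ge\phi(0)$ depend only on~$S$.

\begin{enumerate}
\item[(F1)] For each $K$, the pairs of multicurves $(m,m')$ with $i(m,m')\le K$ form finitely many orbits under the mapping class group $\mcg(S)$.
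This is an instance of the change of coordinates principle \cite[Section~1.3]{primer}.
\item[(F2)] If $m$ and $m'$ cut $X$, then $d_X(m,m')\le\phi(i(m,m'))$.
Indeed, any two curves of $\pi_X(m)\cup\pi_X(m')$ meet at most $4i(m,m')+4$ times, and intersection number bounds distance in $\C(X)$ \cite[Lemma~2.1]{mm1}.
\item[(F3)] If $X\subsetneq Y$ and $m$ cuts $X$, then $\diam\bigl(\pi_X(m)\cup\pi_X(\pi_Y(m))\bigr)\le c$ \cite[Section~2]{bkmm}.
\item[(F4)] The graph $\C(X)$ is $c$-hyperbolic \cite[Theorem~1.1]{mm1}.
\item[(F5)] If $X$ and $Y$ are neither disjoint nor nested, and $m$ cuts both, then $\min\{d_X(m,\partial Y),d_Y(m,\partial X)\}\le c$ \cite[Theorem~4.3]{beh}.
\item[(F6)] If $X\subsetneq Y$ and every vertex of a geodesic $g$ in $\C(Y)$ cuts $X$, then $\diam\pi_X(g)\le c$ \cite[Theorem~3.1]{mm2}.
\end{enumerate}
Only (F1) and (F2) are needed for uniqueness.

\subsection{Hierarchically hyperbolic spaces}

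We recall \cite[Definition~1.1]{hhs2}, merging its constants into one.
A quasigeodesic space $(\Lambda,d)$ is \emph{hierarchically hyperbolic} if there are a constant $E$, a set $\Ind$, and $E$-hyperbolic spaces $\C(U)$, for $U\in\Ind$, with the nine properties below.
As before, $d_U(\cdot,\cdot)$ is the diameter of the union of two projections to~$\C(U)$.

\axiom{1. Projections}
For each $U$ there is a map $\pi_U$ from $\Lambda$ to non-empty subsets of $\C(U)$, with $E$-quasiconvex image, such that $d_U(a,b)\le E\,d(a,b)+E$ for all $a,b\in\Lambda$.

\axiom{2. Nesting}
There is a partial order $\nest$ on $\Ind$ with a unique maximal element.
Each pair $U\nestneq V$ comes with a non-empty set $\pi_V(U)\subseteq\C(V)$ of diameter at most $E$, and a map $\pi^V_U\colon\C(V)\to2^{\C(U)}$.

\axiom{3. Orthogonality}
There is a symmetric, anti-reflexive relation $\perp$ on $\Ind$ such that $U\nest V\perp W$ implies $U\perp W$.
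(In particular, orthogonal elements are not $\nest$-comparable.)
If $U\nest V$ and some $T\nest V$ is orthogonal to $U$, then all such $T$ are nested in a single $W\nestneq V$.

\axiom{4. Transversality and consistency}
Write $U\pitchfork V$ if $U$ and $V$ are neither orthogonal nor comparable.
Such a pair comes with non-empty sets $\pi_U(V)\subseteq\C(U)$ and $\pi_V(U)\subseteq\C(V)$ of diameter at most~$E$.
For all $a\in\Lambda$,
\begin{align*}
\min\{d_U(a,V),\,d_V(a,U)\}&\le E &&\text{if } U\pitchfork V,\\
\min\{d_V(a,U),\,\diam(\pi_U(a)\cup\pi^V_U(\pi_V(a)))\}&\le E &&\text{if } U\nestneq V.
\end{align*}
If $U\nest V$, then $d_W(U,V)\le E$ whenever $\pi_W(U)$ and $\pi_W(V)$ are both defined.

\axiom{5. Finite complexity}
Chains in $(\Ind,\nest)$ have at most $E$ elements.

\axiom{6. Large links}
Given $V\in\Ind$ and $a,b\in\Lambda$, put $r=E\,d_V(a,b)+E$.
There is a list of at most $r$ elements $T\nestneq V$, each with $d_V(a,T)\le r$, such that every $U\nestneq V$ with $d_U(a,b)>E$ is nested in one of them.

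\axiom{7. Bounded geodesic image}
If $U\nestneq V$, then each geodesic $g$ in $\C(V)$ either satisfies $\diam\pi^V_U(g)\le E$ or comes within $E$ of $\pi_V(U)$.

\axiom{8. Partial realisation}
Given pairwise orthogonal elements $U_j$ and points $\gamma_j\in\pi_{U_j}(\Lambda)$, there is $a\in\Lambda$ such that, for all $j$, we have $d_{U_j}(a,\gamma_j)\le E$, and $d_V(a,U_j)\le E$ whenever $U_j\nestneq V$ or $U_j\pitchfork V$.

\axiom{9. Uniqueness}
For each $K$ there is $K'$ such that $d(a,b)\le K'$ whenever $d_U(a,b)\le K$ for all $U\in\Ind$.

\subsection{Twist-free multicurve graphs}

\begin{definition}[{\cite[Definition~2.1]{vokes}}] \label{definition: graph}
Let $\G$ be a connected graph whose vertices are non-empty multicurves in $S$, with metric~$d$.
A \emph{witness} is a subsurface, other than a pair of pants, which is cut by every vertex.
We call $\G$ a \emph{twist-free multicurve graph} if:
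\begin{enumerate}
\item the action of $\mcg(S)$ on multicurves induces an isometric action on~$\G$;
\item there is $R$ such that $i(a,b)\le R$ for all adjacent vertices $a$, $b$;
\item no annulus is a witness.
\end{enumerate}
\end{definition}

Fix such a graph.
All constants below may depend on~$\G$.
Note that witnesses have positive complexity, that $S$ is a witness, and that a subsurface containing a witness is a witness.

\begin{lemma} \label{lemma: basic}
There are constants $N$ and $L$ such that the following hold.
\begin{enumerate}
\item Every multicurve meets some vertex at most $N$ times.
\item For vertices $a$, $b$, the distance $d(a,b)$ is bounded in terms of $i(a,b)$.
\item For vertices $a$, $b$ and any witness $X$, we have $d_X(a,b)\le L\,d(a,b)+L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1), the first two statements need only be checked for finitely many multicurves or pairs, and there they hold because $\G$ is non-empty and connected.
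For the third, take $L=\phi(R)$ and apply (F2) along a geodesic.
\end{proof}

\section{Hierarchical hyperbolicity} \label{section: proof}

In this section, we prove Theorem~\ref{theorem: main}.

\subsection{Definition of the structure}

Let $\Ind$ consist of the non-empty collections of pairwise disjoint witnesses, where a witness is identified with the collection containing only itself.
Put $U\nest V$ if each member of $U$ lies in a member of $V$, and $U\perp V$ if each member of $U$ is disjoint from each member of~$V$.
Let $\partial U$ be the multicurve formed by the boundaries of the members of~$U$.

A single witness $X$ is given its curve graph and the subsurface projection~$\pi_X$.
If $U\nestneq X$ or $U\pitchfork X$, put $\pi_X(U)=\pi_X(\partial U)$.
This set is non-empty, because if $\partial U$ misses $X$ then $X$ lies in a component of $S\setminus\partial U$, and so $X\nest U$ or $X\perp U$.
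Its diameter is at most $c$ by~(F2).
For witnesses $X\subsetneq Y$, let $\pi^Y_X$ be the restriction of $\pi_X$ to~$\C(Y)$.

If $U$ has two or more members, let $\C(U)$ be a point.
All projections to $\C(U)$ are this point, and the maps $\pi^U_V$ are chosen arbitrarily.
The spaces $\C(U)$, for $U\in\Ind$, are uniformly hyperbolic by~(F4).

\begin{example} \label{example: container}
Take the pants graph of the closed surface of genus~$4$, and let $X$ be a four-holed sphere whose complement consists of four one-holed tori.
All five subsurfaces are witnesses.
Every curve which misses the four tori separates two of them, so no proper connected subsurface contains all four.
Thus Axiom~3 would fail for the pair $X\nest S$ if only connected subsurfaces were allowed as indices.
\end{example}

\subsection{Verification of Axioms 1--8}

Distances in a one-point space are zero, so the inequalities in Axioms 1, 4, 7 and~8 need only be checked when the spaces in which they are measured are curve graphs.
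We take $E$ larger than all the constants which appear.

\axiom{1. Projections}
The Lipschitz bound is Lemma~\ref{lemma: basic}(3).
By Lemma~\ref{lemma: basic}(1) and (F2), every curve in a witness $X$ is within $\phi(N)$ of $\pi_X(\G)$, so this image is uniformly quasiconvex.

\axiom{2. Nesting}
The relation $\nest$ is a partial order with greatest element~$S$.
The associated sets and maps were defined above.

\axiom{3. Orthogonality}
No witness is disjoint from itself, since it has positive complexity.
Symmetry and inheritance under nesting are clear.
Let $U\nest V$, remove the members of $U$ from the members of $V$, and let $W$ consist of those remaining components which are witnesses.
If $T\nest V$ and $T\perp U$, then each member of $T$ lies in a remaining component, which is therefore a witness.
Hence $W$ is non-empty and $T\nest W\nest V$.
Also $W\ne V$, because $W\perp U$.

\axiom{4. Transversality and consistency}
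The two displayed inequalities follow from (F5) and (F3) respectively.
If $U\nest V$, then $i(\partial U,\partial V)=0$, so the last condition follows from~(F2).

\axiom{5. Finite complexity}
The sum of the complexities of the members of $U$ lies between $1$ and $\xi(S)$, and increases strictly along a chain.

\axiom{6. Large links}
Only a single witness can have $d_U(a,b)>0$.
So if $V$ has several members, we list them; there are at most~$\xi(S)$.
Suppose instead that $V$ is a single witness.
Take a geodesic $\gamma_0,\dots,\gamma_n$ in $\C(V)$ from $\pi_V(a)$ to $\pi_V(b)$, so that $n\le d_V(a,b)$.
For each $j$, list those components of $V\setminus\gamma_j$ which are witnesses.
This gives at most $2n+2$ elements $T$, each with $d_V(a,T)\le n+c$.
Let $X\subsetneq V$ be a witness.
If some $\gamma_j$ misses $X$, then $X$ lies in a listed component.
Otherwise (F3) and (F6) give $d_X(a,b)\le3c$.

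\axiom{7. Bounded geodesic image}
Let $X\subsetneq Y$ be witnesses and $g$ a geodesic in~$\C(Y)$.
If every vertex of $g$ cuts $X$, apply~(F6).
If some vertex misses $X$, then it is disjoint from $\partial X$, and so is within $c$ of $\pi_Y(X)$ by~(F2).

\axiom{8. Partial realisation}
Let $m$ consist of all the $\partial U_j$, together with those $\gamma_j$ for which $U_j$ is a single witness.
This is a multicurve, so some vertex $a$ has $i(a,m)\le N$.
By (F2), $d_X(a,m)\le\phi(N)$ for every witness $X$ cut by $m$, and this contains all the required bounds.

\subsection{Verification of Axiom 9} \label{subsection: nine}

It remains to prove the following.

\begin{proposition} \label{proposition: uniqueness}
If vertices $a$, $b$ of $\G$ satisfy $d_X(a,b)\le K$ for every witness $X$, then $d(a,b)$ is bounded in terms of~$K$.
\end{proposition}

Fix the vertex~$a$; no bound below will depend on it.

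\begin{definition}
The \emph{cost} of a multicurve $m$ is
\[ \cost{m}=\min_{v\in\G}\bigl(d(a,v)+i(v,m)\bigr). \]
\end{definition}

The empty multicurve has cost zero, and deleting curves does not increase cost.
We first give two moves which keep the cost under control.

\begin{lemma} \label{lemma: moves}
Suppose that $\cost{m}\le K$, and that $m'$ is obtained from $m$ by either
\begin{enumerate}
\item adding a curve in a component $Y$ of $S\setminus m$ which is not a witness, or
\item replacing a curve $\alpha$ of $m$ by a neighbour of $\alpha$ in $\C(Y)$, where $Y$ is the component of $S\setminus(m\setminus\alpha)$ containing $\alpha$, and $\xi(Y)=1$.
\end{enumerate}
Then $\cost{m'}$ is bounded in terms of~$K$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex realising~$\cost{m}$.
It is enough to find a vertex $w$ with $d(v,w)+i(w,m')$ bounded in terms of~$K$.
This problem does not involve $a$ and is invariant under $\mcg(S)$.
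By (F1) there are finitely many orbits of pairs $(v,m)$ with $i(v,m)\le K$, and each $m$ allows finitely many choices of $Y$ and~$\alpha$.
We may therefore regard all of these as fixed, and need only find one vertex $w$ for which $i(w,m')$ stays bounded as $m'$ varies.

In case~(1), $Y$ contains a curve, so it is not a pair of pants, and hence some vertex $w$ misses it.
Then $i(w,m')=i(w,m)$.

In case~(2), the annulus about $\alpha$ is not a witness, so some vertex $w$ has $i(w,\alpha)=0$.
The Dehn twist about $\alpha$ fixes $w$ and has at most two orbits on the possible~$m'$.
Thus $i(w,m')$ takes at most two values.
\end{proof}

\begin{lemma} \label{lemma: tight}
Let $\alpha\ne\gamma$ be curves in a subsurface $Y$ with $\xi(Y)\ge2$.
There is a geodesic $\alpha=\alpha_0,\alpha_1,\dots,\alpha_k=\gamma$ in $\C(Y)$ such that every witness $X\subseteq Y$ which is missed by $\alpha_0$ and cut by $\alpha_1$ is cut by all of $\alpha_1,\dots,\alpha_k$.
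\end{lemma}

\begin{proof}
Take any geodesic.
If $k=1$ we are done.
Otherwise $\alpha_0$ and $\alpha_2$ intersect but do not fill $Y$, so some boundary component of a regular neighbourhood of $\alpha_0\cup\alpha_2$ is a curve in~$Y$.
Replace $\alpha_1$ by this curve; the path is still a geodesic.

Suppose that $X$ is missed by $\alpha_0$ and by $\alpha_j$, where $j\ge2$.
A curve in $X$ is disjoint from both, so $j=2$.
Then $X$ is missed by the regular neighbourhood, and hence by~$\alpha_1$.
\end{proof}

We can now show that a curve with bounded projections can be added at bounded cost.

\begin{lemma} \label{lemma: add}
Let $m$ be a multicurve with $\cost{m}\le K$, and let $\gamma$ be a curve in a component $Y$ of $S\setminus m$.
Suppose that $d_X(a,\gamma)\le K$ for every witness $X\subseteq Y$ cut by~$\gamma$.
Then $\cost{m\cup\gamma}$ is bounded in terms of~$K$.
\end{lemma}

\begin{proof}
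We use induction on $\xi(Y)$, proving the statement for all $K$ at once.
By Lemma~\ref{lemma: moves}(1), we may assume that $Y$ is a witness.

Let $v$ realise $\cost{m}$, and choose $\gamma_0\in\pi_Y(v)$.
By the definition of $\pi_Y$, this curve crosses $v$ at most once for each endpoint of an arc of $v\cap Y$, so $i(v,\gamma_0)\le2i(v,m)$.
Together with Lemma~\ref{lemma: basic}(3), this gives
\[ \cost{m\cup\gamma_0}\le3K \qquad\text{and}\qquad d_Y(\gamma_0,\gamma)\le d_Y(v,a)+d_Y(a,\gamma)\le n, \]
where $n=LK+L+K$.
The lemma now follows from at most $n$ applications of the next claim, starting at~$\gamma_0$.

\begin{claim}
Let $\alpha$ be a curve in $Y$ with $1\le d_Y(\alpha,\gamma)\le n$.
There is a curve $\beta$ in $Y$, strictly closer to $\gamma$ in $\C(Y)$, such that $\cost{m\cup\beta}$ is bounded in terms of $K$ and $\cost{m\cup\alpha}$.
\end{claim}

If $\xi(Y)=1$, let $\beta$ be the next vertex on any geodesic from $\alpha$ to $\gamma$, and apply Lemma~\ref{lemma: moves}(2) to $m\cup\alpha$.

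If $\xi(Y)\ge2$, take the geodesic of Lemma~\ref{lemma: tight} and put $\beta=\alpha_1$.
Let $Y'$ be the component of $Y\setminus\alpha$ containing~$\beta$.
It is a component of $S\setminus(m\cup\alpha)$, and $\xi(Y')<\xi(Y)$.
Any witness $X\subseteq Y'$ cut by $\beta$ is missed by $\alpha$, and so is cut by every vertex of the geodesic from $\beta$ to~$\gamma$.
Consecutive vertices are disjoint, so (F2) gives
\[ d_X(a,\beta)\le d_X(a,\gamma)+cn\le K+cn. \]
We may therefore apply the inductive hypothesis to the multicurve $m\cup\alpha$ and the curve $\beta$, with the constant $\max\{\cost{m\cup\alpha},K+cn\}$.
This bounds $\cost{m\cup\alpha\cup\beta}$, and hence $\cost{m\cup\beta}$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition: uniqueness}]
Each curve $\gamma$ of $b$ satisfies $d_X(a,\gamma)\le d_X(a,b)\le K$ for every witness $X$ which it cuts.
Starting from the empty multicurve, add the curves of $b$ one at a time.
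After at most $\xi(S)$ applications of Lemma~\ref{lemma: add}, we obtain a bound on $\cost{b}$ in terms of~$K$.
So there is a vertex $v$ with both $d(a,v)$ and $i(v,b)$ bounded in terms of $K$, and Lemma~\ref{lemma: basic}(2) bounds $d(v,b)$.
\end{proof}

This establishes Axiom~9, and with it Theorem~\ref{theorem: main}.

\section{The quasi-isometry}

\begin{proof}[Proof of Corollary~\ref{corollary: qi}]
Let $\G$ and $\G'$ be the two graphs.
By Lemma~\ref{lemma: basic}(1), there are maps $f\colon\G\to\G'$ and $g\colon\G'\to\G$ which send each vertex to one meeting it a bounded number of times.
By (F2), these maps move projections to witnesses a bounded distance.
Hence the images of adjacent vertices have uniformly close projections, by Lemma~\ref{lemma: basic}(3), and Proposition~\ref{proposition: uniqueness} shows that $f$ and $g$ are Lipschitz.
The same proposition shows that $g\circ f$ and $f\circ g$ are at bounded distance from the identity maps.
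\end{proof}

\end{document}
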